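# Uniformly distributed sets can be arbitrarily close to Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Queffélec and Rodríguez-Piazza constructed uniformly distributed sets of integers that are $p$-Sidon for all $p>1$, $\Lambda(q)$ for all $q<\infty$, and of uniform convergence. We prove the optimal form of this theorem: the Sidon inequality and Rudin's $\sqrt q$ estimate can both hold up to a factor that tends to infinity as slowly as we wish. The proof determines exactly the possible moduli of the Fourier coefficients of a bounded function with sparse random spectrum. It also shows that the random $p$-Rider sets of the same authors are $p$-Sidon, which answers a question in their paper.

## 1. Introduction

Write $e_k(t)=e^{ikt}$. Integrals are over $\mathbb T$ with normalized Haar measure. For $\Lambda\subset\mathbb N=\{1,2,\dots\}$, let $\mathcal P_\Lambda$, $C_\Lambda$ and $L^\infty_\Lambda$ be the trigonometric polynomials, continuous functions and bounded functions with spectrum in $\Lambda$. Put
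$$[\![f]\!]=\mathbb E\Big\|\sum_k\varepsilon_k\hat f(k)e_k\Big\|_\infty ,$$
where the $\varepsilon_k$ are independent fair signs. The set $\Lambda$ is:

- *$p$-Sidon* if $\|\hat f\|_p\le C\|f\|_\infty$ on $\mathcal P_\Lambda$, and *Sidon* if this holds with $p=1$;
- *$p$-Rider* if $\|\hat f\|_p\le C[\![f]\!]$ on $\mathcal P_\Lambda$;
- *stationary*, in Pisier's sense (see [Le]), if $[\![f]\!]\le C\|f\|_\infty$ on $\mathcal P_\Lambda$;
- *CUC* if every $f\in C_\Lambda$ has a uniformly convergent Fourier series (for subsets of $\mathbb N$, the notions UC and CUC coincide);
- *uniformly distributed* if the average of $e_k(t)$ over $k\in\Lambda\cap[1,N]$ tends to $0$ for every $t\neq0$ in $\mathbb T$.

A uniformly distributed set is dense in the Bohr group, and $C_\Lambda$ contains $c_0$ [LP]. So it is neither a Rosenthal set nor a Sidon set.

Let $\hat f^*(1)\ge\hat f^*(2)\ge\cdots$ be the decreasing rearrangement of $|\hat f|$. For real $n\geq 1$ and $q\ge2$, define
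$$\Sigma_\Lambda(n)=\sup_{0\ne f\in L^\infty_\Lambda}\frac{\sum_{i\le n}\hat f^*(i)}{\|f\|_\infty},\qquad \lambda_\Lambda(q)=\sup_{0\ne f\in\mathcal P_\Lambda}\frac{\|f\|_q}{\|f\|_2}.$$
Then $\Lambda$ is Sidon if and only if $\Sigma_\Lambda$ is bounded. By theorems of Rudin [Ru] and Pisier [Pi], this is also equivalent to $\lambda_\Lambda(q)=O(\sqrt q)$.

The *random set with means $(\delta_k)$* contains each $k\in\mathbb N$ independently with probability $\delta_k$. We write $\sigma(N)=\sum_{k\le N}\delta_k$.

### Previous results

The main theorem of Li, Queffélec and Rodríguez-Piazza [LQR1, Theorem 2.2] gives a uniformly distributed CUC set that is $p$-Sidon for all $p>1$ and $\Lambda(q)$ for all $q$. The strongest related results I know are the following.

1. For each $\epsilon>0$, one can also have $\hat f^*(n)\le C\|f\|_\infty(\log n)^{1+\epsilon}/n$ [LQR1, Proposition 2.4]. This gives $\Sigma_\Lambda(n)=O((\log n)^{2+\epsilon})$. The authors remark that they cannot eliminate the logarithmic factor.
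2. For $1<p<2$, there are uniformly distributed random sets that are exactly $p$-Rider [LQR1, Theorems 2.5 and 2.10]. When $p<4/3$ they are $r$-Sidon for $r>p/(2-p)$, as is every $p$-Rider set [LR]. Whether they are $p$-Sidon is left open in the remark after Theorem 2.6 of [LQR1].
3. When $\delta_k\asymp(\log k)/k$, the random set has a subset of positive relative upper density that is $4/3$-Rider and CUC, with $\Lambda(q)$ constant $O(q^2)$ [LQR1, Theorem 2.7]; see also [LQR2]. The whole set is $p$-Rider for $p>4/3$ [FQQ]. The sets in item 2 are not CUC when $p>4/3$ [LQR2].
4. When $k\delta_k$ is bounded, the random set is Sidon and is not dense in the Bohr group; see [KK].

### New results

**Theorem A.** *Let $\omega:[1,\infty)\to[1,\infty)$ tend to infinity. There is a uniformly distributed set $\Lambda\subset\mathbb N$ that is stationary, CUC and $p$-Sidon for all $p>1$, and satisfies*
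$$\Sigma_\Lambda(n)\le C\,\omega(n)\quad(n\ge1),\qquad\qquad \lambda_\Lambda(q)\le C\,\omega(q)\sqrt q\quad(q\ge2).$$

Both estimates are best possible. With $\omega$ bounded, either one would make $\Lambda$ a Sidon set, and a Sidon set is not uniformly distributed.

Theorem A follows from sharp estimates for a whole scale of random sets.

**Theorem B.** *Let $\alpha:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $\alpha(x)/x^d$ nonincreasing for some $d>0$. Suppose that $\delta_k=\alpha(\log k)/k$ for large $k$. Almost surely:*

1. *$\Lambda$ is uniformly distributed and stationary.*
2. *For $1\le p<2$, $\Lambda$ is $p$-Sidon if and only if $\alpha(x)=O(x^{(2p-2)/(2-p)})$.*
3. *$\Sigma_\Lambda(x\alpha(x))\asymp\sqrt{\alpha(x)}$ for $x\ge1$.*
4. *$\lambda_\Lambda(q)\asymp\sqrt{q\,\alpha(q)}$ for $q\ge2$.*
5. *$\Lambda$ is CUC if and only if $\alpha(x)=O(x)$.*

Uniform distribution is due to Bourgain, and the lower bounds and necessary conditions follow from known results. Stationarity, the upper bounds and the sufficiency statements are what is new.

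For the set in [LQR1, Theorem 2.2], where $\delta_k=c(\log\log k)/k$, we obtain $\Sigma_\Lambda(n)\asymp\sqrt{\log n}$ and $\lambda_\Lambda(q)\asymp\sqrt{q\log q}$. For $\delta_k=(\log k)/k$, the whole random set is $4/3$-Sidon and CUC, with $\lambda_\Lambda(q)\asymp q$.

To state the underlying theorem, let $N_0=1$, $N_j=\exp(2^j)$ for $j\ge1$, and $I_j=\mathbb N\cap[N_j,N_{j+1})$. For a finitely supported sequence $a$ and $r>0$, put
$$K_r(a)=\inf_{a=y+z}\big(\|y\|_1+\sqrt r\,\|z\|_2\big)=\max\Big\{\sum_k\varphi_k|a_k|:\ 0\le\varphi_k\le1,\ \sum_k\varphi_k^2\le r\Big\}.\tag{1}$$
The two expressions agree by duality. For any sequence $a$ on $\mathbb N$, define
$$\|a\|_*=\sum_{j\ge0}K_{2^j}(a1_{I_j}).$$

**Theorem C.** *For each $\gamma\in(0,1]$ there is $c_\gamma>0$ with the following property. If $\delta_k=O(k^{-\gamma})$ and $\sigma(N)=O(N^{c_\gamma})$, then almost surely there is a constant $C$ such that*
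$$\|\hat f\|_*\le C\|f\|_\infty\qquad\text{for all }f\in L^\infty_\Lambda.\tag{2}$$
*Consequently:*

- *(a) $\Lambda$ is stationary.*
- *(b) A nonnegative sequence $a$ supported on $\Lambda$ equals $|\hat f|$ for some $f\in C_\Lambda$ if and only if $\|a\|_*<\infty$. The same holds for $L^\infty_\Lambda$.*
- *(c) For every $E\subset\Lambda$ and $1\le p<2$, the following are equivalent: $E$ is $p$-Sidon; $E$ is $p$-Rider; $|E\cap[1,N]|=O((\log N)^{p/(2-p)})$.*

In particular, the random $p$-Rider sets of [LQR1] are $p$-Sidon, for every $1<p<2$. We do not decide whether every $p$-Rider set is $p$-Sidon, or whether a Sidon set can be dense in the Bohr group.

**Method.** At each scale we read the frequencies of $f$ in order of decreasing $|\hat f(k)|$, and reject those that resonate with the frequencies already accepted. A counting argument shows that few are rejected, for all $f$ simultaneously. The accepted characters behave like independent variables, so we can test $f$ against a truncated Riesz product.

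The comparison with independent variables is a form of Lindeberg's replacement method. The role of $K_r$ for Rademacher sums goes back to Montgomery-Smith [MS]. Lemma 3 is an upper estimate of the kind found in Bourgain's $\Lambda(p)$ theorem [Bo2], a recent proof of which also uses a union bound over discrete histories [BIK].

### Quoted results

We use three results in the proofs.

**(SZ)** (Salem–Zygmund; see [Ka, Chapter 6].) If $f$ has degree at most $N$, with $N\ge2$, then $[\![f]\!]\le C\sqrt{\log N}\,\|f\|_2$.

**(B)** (Bourgain [Bo1, Proposition 8.2]; see [LQR1, Theorem 1.10].) If $(\delta_k)$ is nonincreasing and $\sigma(N)/\log N\to\infty$, then $\Lambda$ is almost surely uniformly distributed.

**(KT)** (Kashin–Tzafriri [KT]; see [LQR2, Theorem 4.2].) Let $U(E)$ be the supremum of the norms of the Fourier partial sum operators on $C_E$. Suppose that $E$ contains each of $1,\dots,N$ independently with probability $\delta$. Then $U(E)>c\log(2+\delta N/\log N)$ with probability at least $1-5N^{-3}$, where $c>0$ is absolute.

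The last result is needed only for the necessity in Theorem B(5).

By (1), $K_r$ is a norm and is nondecreasing in $r$. Also $K_{ur}\le\sqrt u\,K_r$ for $u\ge1$, and $\|a\|_2\le K_r(a)$ for $r\ge1$.

## 2. Accepting and rejecting frequencies

Fix $\gamma\in(0,1]$. Choose an integer $b\ge1$ with $\theta:=2^{-b}\le\gamma/2$. Then choose an integer $M\ge4$ with
$$300\,(b+2)\,2^{b/2}M^{-1/2}\le\tfrac1{64}.\tag{3}$$
Set
$$\kappa=\frac{\theta^2}{50M},\qquad c_\gamma=\frac{\kappa}{10}.$$
In Sections 2–4 we assume the hypotheses of Theorem C. For large $j$, write
$$N=N_j,\qquad \rho=\rho_j=\kappa2^j,\qquad Q=Q_j=\lceil e^\rho\rceil=\lceil N^\kappa\rceil,$$
$$W=W_j=\mathbb N\cap[N^\theta,N^4)=I_{j-b}\cup\dots\cup I_{j+1}.$$

### Words

A *letter* is a triple $(k,\zeta,m)$ with $k\in W$, $\zeta^Q=1$ and $m\in\{0,\dots,Q\}$. We call $k$ its frequency. A *word* is a sequence of $s\le Q$ letters $(k_i,\zeta_i,m_i)$ with distinct frequencies.

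Given a word, put $x_i=\operatorname{Re}(\zeta_ie_{k_i})$. Let $\tau$ be the right shift on $\ell_2(\mathbb Z)$, and define the commuting contractions
$$A_i=\tfrac12(\tau^{m_i}+\tau^{-m_i}),\qquad B_i=\tfrac12(\tau^{m_i}-\tau^{-m_i}).$$
Define $\ell_2(\mathbb Z)$-valued trigonometric polynomials by
$$P_0=1_{\{0\}},\qquad P_i(t)=\big(A_i+x_i(t)B_i\big)P_{i-1}(t).\tag{4}$$
Thus $P_i(t)$ is the law of $\sum_{l\le i}\pm m_l$ when the signs are independent with means $x_l(t)$. In particular, $\|P_i(t)\|\le1$.

The *tests* of a word of length $s$ are the functions $P_s,\ x_1P_s,\dots,x_sP_s$. For $k\in W$, let
$$V(k)=\{n\in\mathbb Z:\ \min(|n-k|,|n-2k|)\le2k^\theta\}.$$
We say that $k$ is *resonant* for the word if some test $T$ satisfies
$$\sum_{n\in V(k)}\|\hat T(n)\|^2>Q^{-18}.$$
A word is *regular* if no $k_i$ is resonant for the word formed by the preceding $i-1$ letters.

**Lemma 1.** *Let $j$ be large. Take a regular word of length $s$ and a real function $\Psi$ on $\mathbb Z\cap[-Q^2,Q^2]$. Put*
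$$h_\Psi(t)=\sum_v\Psi(v)P_s(t)(v),\qquad X=\sum_{i\le s}m_i\varepsilon_i,$$
*where the $\varepsilon_i$ are independent fair signs. Let $g$ be a trigonometric polynomial.*

*(i) If $\deg g\le2k_i^\theta$ whenever $m_i\ne0$, then*
$$\Big|\int gh_\Psi-\mathbb E\Psi(X)\int g\Big|\le Q^{-6}\|\Psi\|_\infty\|g\|_2.$$

*(ii) If $\deg g\le2k_i^\theta$ for all $i$, then for each $l\le s$,*
$$\Big|\int gx_lh_\Psi-\tfrac12\mathbb E[\varepsilon_l\Psi(X)]\int g\Big|\le Q^{-6}\|\Psi\|_\infty\|g\|_2.$$

*Proof.* Put $\eta=Q^{-9}\|g\|_2$. Let $T$ be a test of the first $i-1$ letters, and suppose that $\deg g\le2k_i^\theta$. Since $T$ has real coordinates, $\|\hat T(-n)\|=\|\hat T(n)\|$. Regularity and the Cauchy–Schwarz inequality therefore give $\|\int ge_{\nu k_i}T\|\le\eta$ for $\nu=\pm1,\pm2$. As $x_i^2-\frac12=\frac12\operatorname{Re}(\zeta_i^2e_{2k_i})$, we obtain
$$\Big\|\int gx_iT\Big\|\le\eta,\qquad\Big\|\int g\,(x_i^2-\tfrac12)\,T\Big\|\le\eta.\tag{5}$$

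By (4) and (5), $\int gP_i$ differs from $A_i\int gP_{i-1}$ by at most $\eta$ in norm. If $m_i=0$, then $B_i=0$ and the two are equal for every $g$. Under the hypothesis of (i), it follows that
$$\Big\|\int gP_i-\Big(\int g\Big)A_1\cdots A_iP_0\Big\|\le i\eta.\tag{6}$$

Under the hypothesis of (ii), (4) and (5) also give
$$\Big\|\int gx_lP_l-\tfrac12B_l\int gP_{l-1}\Big\|\le2\eta,$$
$$\Big\|\int gx_lP_i-A_i\int gx_lP_{i-1}\Big\|\le\eta\qquad(i>l).$$
Combining these with (6) for $i=l-1$, we get
$$\Big\|\int gx_lP_s-\tfrac12\Big(\int g\Big)B_l\prod_{i\ne l}A_i\,P_0\Big\|\le(s+1)\eta.\tag{7}$$

Now pair (6), with $i=s$, and (7) with $\Psi$. The pairing of $\Psi$ with $\prod_iA_iP_0$ is $\mathbb E\Psi(X)$, and its pairing with $B_l\prod_{i\ne l}A_iP_0$ is $\mathbb E[\varepsilon_l\Psi(X)]$. Finally,
$$(s+1)\|\Psi\|_{\ell_2}\le(Q+1)\sqrt{2Q^2+1}\,\|\Psi\|_\infty\le Q^3\|\Psi\|_\infty.\qquad\square$$

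### Few letters are rejected

Read an arbitrary word from left to right. *Reject* a letter if its frequency is resonant for the word formed by the letters accepted so far. Otherwise *accept* it. The accepted letters form a regular word. This procedure is deterministic and does not involve $\Lambda$.

**Lemma 2.** *Almost surely, the following holds for all large $j$. We have $|\Lambda\cap W|\le Q$, and every word of length $s$ with all its frequencies in $\Lambda$ has at most $s/M$ rejected letters.*

*Proof.* For large $j$,
$$\sum_{k\in W}\delta_k\le CN^{4c_\gamma}\le Q^{1/2}.$$
Hence $\mathbb P(|\Lambda\cap W|>Q)\le Q^{-1/2}$.

Fix an integer $n$. If $k\in W$ and $n\in V(k)$, then $n/3\le k\le2n$, and so $n\ge N^\theta/2$. There are $O(n^\theta)$ such $k$, and each has $\delta_k=O(n^{-2\theta})$. Thus
$$\sum_{k\in W:\ n\in V(k)}\delta_k\le CN^{-\theta^2}.$$
A word has at most $Q+1$ tests, and each satisfies $\sum_n\|\hat T(n)\|^2\le1$ by Parseval's identity. So for every word,
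$$\sum_{k\text{ resonant}}\delta_k\le C(Q+1)Q^{18}N^{-\theta^2}\le N^{-\theta^2/2}.\tag{8}$$
Here we used $19\kappa<\theta^2/2$.

The frequencies of a given word all lie in $\Lambda$ with probability $\prod_i\delta_{k_i}$. Sum this product over the words of length $s$ with a prescribed set of rejected positions, summing over the last letter first. By (8), a rejected position contributes a factor at most $Q(Q+1)N^{-\theta^2/2}$. Any other position contributes at most $Q(Q+1)Q^{1/2}$. There are at most $2^s$ sets of positions.

The expected number of words of length $s$ with frequencies in $\Lambda$ and more than $s/M$ rejections is therefore at most
$$\Big(2Q^{3/2}(Q+1)N^{-\theta^2/(2M)}\Big)^s=\Big(2Q^{3/2}(Q+1)N^{-25\kappa}\Big)^s\le Q^{-s}.$$
Summing over $s\geq1$, the conclusion fails at scale $j$ with probability at most $Q_j^{-1/2}+2Q_j^{-1}$. The Borel–Cantelli lemma completes the proof. $\square$

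From now until the end of Section 4, fix $\Lambda$ satisfying the conclusion of Lemma 2, and take $j$ large.

### Splitting a polynomial

Let $f=\sum_{k\in\Lambda\cap W}a_ke_k$, and let weights $m_k\in\{0,\dots,Q\}$ be given. Choose $Q$-th roots of unity $\zeta_k$ with
$$\big|a_k-|a_k|\zeta_k\big|\le\pi|a_k|/Q.\tag{9}$$
Arrange the letters $(k,\zeta_k,m_k)$ in order of nonincreasing $|a_k|$, and apply the procedure above. Write $f=f'+f''$ for the accepted and rejected parts, and let $a''$ be the coefficient sequence of $f''$. Then
$$\|a''\|_2\le M^{-1/2}\|a\|_2,\qquad K_r(a'')\le M^{-1/2}K_r(a)\quad(r>0).\tag{10}$$

To see this, apply Lemma 2 to the initial segments of the word. The $i$-th rejected letter must have position at least $Mi$. Its coefficient is therefore no larger in modulus than any of those in positions $M(i-1)+1,\dots,Mi$. This gives the first inequality.

For the second, take $\varphi$ attaining $K_r(a'')$ in (1), and let $\varphi_i$ be its value at the $i$-th rejected letter. Assign the value $M^{-1/2}\varphi_i$ to each of the $M$ positions just listed. The resulting sequence is admissible in (1), and shows that $K_r(a)\ge M^{1/2}K_r(a'')$.

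## 3. Estimates at one scale

We first prove an upper bound, which will control the rejected part.

**Lemma 3.** *Let $1\le r\le3\rho$, and let $g$ be measurable with $0\le g\le e^r$ and $\int g\le1$. Then every $f\in\mathcal P_{\Lambda\cap W}$ satisfies*
$$\int|f|g\le40K_r(\hat f)\le40\sqrt r\,\|f\|_2.$$

*Proof.* Let $\Gamma<\infty$ be the supremum of $\int|\operatorname{Re}f|\,g$ over $f\in\mathcal P_{\Lambda\cap W}$ with $\|f\|_2=1$. Take such an $f$, and split it using the weights $m_k=\lfloor Q|a_k|\rfloor$. We use the notation of Lemma 1 for the accepted word.

Put $F=Q^{-1}\sum_i m_ix_i$. There are at most $Q$ terms, so (9) gives $\|\operatorname{Re}f'-F\|_\infty\le\pi+1<5$.

Let $\Psi(v)=(|v|/Q-\sqrt{2r})_+$. This function is convex and is at most $Q$ on $[-Q^2,Q^2]$. The law $P_s(t)$ has mean $QF(t)$, so Jensen's inequality gives
$$|F|\le\sqrt{2r}+h_\Psi.$$
Since $\sum_i(m_i/Q)^2\le1$, we have $\mathbb P(|X|>Qu)\le2e^{-u^2/2}$. Hence $\mathbb E\Psi(X)\le2e^{-r}$. Lemma 1(i), applied to the constant function $1$, yields $\int h_\Psi\le2e^{-r}+Q^{-5}$. As $e^r\le Q^3$,
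$$\int|F|g\le\sqrt{2r}+e^r\int h_\Psi\le\sqrt{2r}+3.$$

By (10), $\|f''\|_2\le1/2$. Taking the supremum over $f$, we get $\Gamma\le\sqrt{2r}+8+\Gamma/2$, so $\Gamma\le20\sqrt r$. Applying this to $f$ and $if$ gives $\int|f|g\le40\sqrt r\,\|f\|_2$ on $\mathcal P_{\Lambda\cap W}$. We also have $\int|f|g\le\|\hat f\|_1$. The first formula in (1) finishes the proof. $\square$

**Proposition 4.** *Let $f\in\mathcal P_{\Lambda\cap W}$ and $a=\hat f$. There is a trigonometric polynomial $h$ with the following properties.*

*(i) $0\le h\le Q$ and $\deg h\le N^3$.*

*(ii) $|\int g(h-1)|\le Q^{-5}\|g\|_2$ whenever $\deg g\le2N^\theta$.*

*(iii) If $0\le g\le Q$, $\int g=1$ and $\deg g\le N^{\theta^2}$, then*
$$\operatorname{Re}\int fhg\ \ge\ \tfrac1{16}K_\rho(a1_{I_j})-150M^{-1/2}K_\rho(a).$$

*Proof.* Choose $\varphi$, supported on $\Lambda\cap I_j$, attaining $K_\rho(a1_{I_j})$ in (1). Split $f$ using the weights $m_k=\lfloor Q\varphi_k\rfloor$. Again we use the notation of Lemma 1 for the accepted word.

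*Construction of $h$.* Put $t_i=\tanh(m_i/(2Q))$, so that $m_i/(4Q)\le t_i\le m_i/(2Q)$. The Riesz product
$$R=\prod_i(1+t_i\varepsilon_i)=\frac{e^{X/(2Q)}}{\prod_i\cosh(m_i/(2Q))}$$
is a function of $X$. It satisfies $\mathbb ER=1$ and
$$\mathbb ER^2=\prod_i(1+t_i^2)\le e^{\rho/4}\le Q^{1/4}.$$
Hence
$$\mathbb E[R\,1_{\{R\le Q/4\}}]\ge1-4Q^{-3/4}\ge\tfrac12.\tag{11}$$
The same bound holds for the product $R_l$ obtained by omitting the $l$-th factor.

By (11), $Z=\mathbb E\min(R,Q/2)$ lies in $[\frac12,1]$. Define
$$\Psi(v)=\frac1Z\min\Big(\frac{e^{v/(2Q)}}{\prod_i\cosh(m_i/(2Q))},\ \frac Q2\Big),\qquad h=h_\Psi.$$
Then $0\le\Psi\le Q$ and $\mathbb E\Psi(X)=1$.

Conditionally on the signs other than $\varepsilon_l$, the mean of $\varepsilon_l\min(R,Q/2)$ is nonnegative. It equals $t_lR_l$ when $R_l\le Q/4$. Therefore
$$\mathbb E[\varepsilon_l\Psi(X)]\ge\frac{t_l}2\ge\frac{m_l}{8Q}.\tag{12}$$

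*Proof of (i) and (ii).* Since $P_s(t)$ is a probability distribution, $0\le h\le Q$. By (4), $h$ is affine in each $x_i$ and depends only on those with $m_i\ne0$. Their frequencies lie in $I_j\subset[N,N^2)$. So $\deg h\le QN^2\le N^3$, and (ii) follows from Lemma 1(i).

*Proof of (iii).* By (ii), $\int hg\le2$. Every frequency in $W$ is at least $N^\theta$, so Lemma 1(ii) applies to $g$. Together with (12), it gives
$$\int gx_lh\ge\frac{m_l}{16Q}-Q^{-4}\ge\frac{\varphi_{k_l}}{16}-\frac1Q.$$
Multiply by $|a_{k_l}|$, sum over $l$, and use (9):
$$\begin{aligned}\operatorname{Re}\int f'hg&\ge\frac1{16}\sum_l\varphi_{k_l}|a_{k_l}|-\frac{1+2\pi}{Q}\|a\|_1\\&\ge\frac1{16}K_\rho(a1_{I_j})-\frac1{16}K_\rho(a'')-\frac{8}{\sqrt Q}K_\rho(a).\end{aligned}$$
In the last step we used $\|a\|_1\le\sqrt Q\,\|a\|_2\le\sqrt Q\,K_\rho(a)$.

For the rejected part, note that $0\le hg/2\le Q^2/2\le e^{3\rho}$ and $\int hg/2\le1$. Lemma 3 gives
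$$\int|f''|hg\le80K_{3\rho}(a'')\le140K_\rho(a'').$$
Combining the two estimates with (10) proves (iii), once $j$ is large enough that $Q\ge M$. $\square$

## 4. Proof of Theorem C

By Fejér summation and Fatou's lemma, it suffices to prove (2) for $f\in\mathcal P_\Lambda$. Put $a=\hat f$ and $L=2b+2$, so that $N_{j-L}^4=N_j^{\theta^2}$ for $j>L$.

Choose $j_0>L$, independently of $f$, so that $\sum_{j\ge j_0}Q_j^{-4}\le\frac12$ and, for every $j\ge j_0$, Section 3 applies and $Q_{j-L}^2\le Q_j/2$.

For $j\ge j_0$, let $f_j$ be the part of $f$ with frequencies in $W_j$. Let $h_j$ be the polynomial given by Proposition 4 for $f_j$. Define
$$H_j=1\quad(j<j_0),\qquad H_j=h_jH_{j-L}\quad(j\ge j_0).$$
By induction and Proposition 4(i), for $j\geq1$ we have
$$0\le H_j\le Q_j^2,\qquad\deg H_j<N_j^4.$$
In particular, for $j\ge j_0$, we have $H_{j-L}\le Q_j/2$ and $\deg H_{j-L}<N_j^{\theta^2}$. Proposition 4(ii) gives $|\int H_j-\int H_{j-L}|\le Q_j^{-4}$. Hence $\frac12\le\int H_j\le2$ for all $j$.

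Fix $j\ge j_0$. Write $f=f^-+f_j+f^+$, where $f^-$ has frequencies below $N_j^\theta$ and $f^+$ has frequencies at least $N_j^4$. The degree bounds give $\int f^+H_j=0$ and $\int fH_{j-L}=\int f^-H_{j-L}$. Thus
$$\int fH_j-\int fH_{j-L}=\int f_jh_jH_{j-L}+\int f^-H_{j-L}(h_j-1).$$

The polynomial $f^-H_{j-L}$ has degree at most $2N_j^\theta$ and $L^2$ norm at most $Q_j\|f\|_2$. So Proposition 4(ii) bounds the last integral by $Q_j^{-4}\|f\|_2$. To the other integral on the right, apply Proposition 4(iii) with $g=H_{j-L}/\int H_{j-L}$. Writing $u_j=K_{\kappa2^j}(a1_{I_j})$ for $j\geq0$, we obtain
$$\operatorname{Re}\int fH_j-\operatorname{Re}\int fH_{j-L}\ge\frac{u_j}{32}-\frac{300}{\sqrt M}K_{\rho_j}(a1_{W_j})-Q_j^{-4}\|f\|_\infty.\tag{13}$$
Moreover,
$$K_{\rho_j}(a1_{W_j})\le2^{b/2}\sum_{i=j-b}^{j+1}u_i.$$

Sum (13) over $j_0\le j\le J$, with $J$ so large that $N_J>\deg f$. The left side telescopes, and is at most $2L\|f\|_\infty$ because $\int f=0$. By (3),
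$$(2L+1)\|f\|_\infty\ge\frac1{32}\sum_{j\ge j_0}u_j-\frac1{64}\sum_{j\ge0}u_j.$$
Also $\sum_{j<j_0}u_j\le\sum_{k<N_{j_0}}|a_k|\le N_{j_0}\|f\|_\infty$. Therefore
$$\|a\|_*\le\kappa^{-1/2}\sum_{j\ge0}u_j\le C\|f\|_\infty,$$
which proves (2).

*Proof of (a) and (b).* By (SZ) and the first formula in (1),
$$\Big[\!\!\Big[\sum_{k\in I_j}a_ke_k\Big]\!\!\Big]\le CK_{2^j}(a1_{I_j}).$$
Summing over $j$ and using (2) proves (a). If $\|a\|_*<\infty$, choose signs on each $I_j$ for which the supremum norm is at most its mean. The resulting series of blocks converges uniformly. This gives the sufficiency in (b), and (2) gives the necessity.

*Proof of (c).* A $p$-Sidon set is $p$-Rider, by averaging over signs. If $E$ is $p$-Rider and $n=|E\cap[1,N]|$, then (SZ) gives $n^{1/p}\le C\sqrt{n\log N}$. This is the stated counting bound.

Conversely, assume that bound. For $z$ supported on $E\cap I_j$, Hölder's inequality gives
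$$\|z\|_p\le|E\cap I_j|^{1/p-1/2}\|z\|_2\le C2^{j/2}\|z\|_2.$$
Since also $\|y\|_p\le\|y\|_1$, formula (1) yields $\|a\|_p\le C\|a\|_*$ for $a$ supported on $E$. By (2), $E$ is $p$-Sidon. $\square$

## 5. Proof of Theorem B

We have $\alpha(ux)\le u^d\alpha(x)$ for $u\ge1$. It follows that $\delta_k=O(k^{-\gamma})$ with $\gamma=1/2$, and that $\sigma(e^x)\asymp x\alpha(x)$ for large $x$. So Theorem C applies. By the strong law of large numbers for independent Bernoulli variables, almost surely
$$|\Lambda\cap[1,e^x]|\asymp x\alpha(x)\qquad(x\text{ large}).\tag{14}$$

We will use the following consequence of (2). If $D\ge1$ and $|E\cap I_j|\le D2^j$ for all $j$, then
$$\sum_{k\in E}|\hat f(k)|\le C\sqrt D\,\|f\|_\infty\qquad(f\in L^\infty_\Lambda).\tag{15}$$
Indeed, $D^{-1/2}1_{E\cap I_j}$ is admissible in (1) with $r=2^j$.

**Parts (1) and (2).** The sequence $(\delta_k)$ is eventually nonincreasing, and finitely many elements do not affect uniform distribution. So (B) shows that $\Lambda$ is uniformly distributed. Stationarity and part (2) follow from Theorem C and (14).

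**Part (3).** Let $E\subset\Lambda$ with $|E|\le x\alpha(x)$. Then
$$|E\cap I_j|\le\min\big(x\alpha(x),\,C2^j\alpha(2^j)\big)\le C2^j\alpha(x).$$
Here we use the first bound when $2^j\ge x$ and the second otherwise. Now (15) gives the upper estimate.

For large $x$, (14) provides $E\subset\Lambda\cap[1,e^x]$ with $cx\alpha(x)\le|E|\le x\alpha(x)$. By (SZ), some choice of signs gives $\|\sum_{k\in E}\pm e_k\|_\infty\le C\sqrt{x|E|}$. This proves the lower estimate for large $x$. For bounded $x$, it follows from $\Sigma_\Lambda\ge1$.

**Part (4).** For the lower bound, let $E=\Lambda\cap[1,e^q]$ and $f=\sum_{k\in E}e_k$. Then $\operatorname{Re}f(t)\ge|E|/2$ for $|t|\le e^{-q}$, so $\|f\|_q\ge c|E|$. Thus $\lambda_\Lambda(q)\ge c\sqrt{|E|}$, and (14) applies.

For the upper bound, it is enough to treat large even integers $q$, since $\lambda_\Lambda$ is nondecreasing and $\alpha(2x)\le2^d\alpha(x)$. Let $D$ be a large constant, chosen below. For each $j$ write $2^j=uq$. We split the spectrum into three ranges of blocks $I_j$.

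*Low range: $u<1$.* By (14), these blocks contain at most $Cq\alpha(q)$ elements of $\Lambda$. A polynomial with spectrum there satisfies
$$\|f\|_q\le\|f\|_\infty\le C\sqrt{q\alpha(q)}\,\|f\|_2.$$

*High range: $u\ge D\alpha(q)$.* We bound the probability that there is a nontrivial relation $\sum_{k\in\Lambda}n_kk=0$, with $n_k\in\mathbb Z$ and $\sum|n_k|\le q$, whose largest element lies in $I_j$. For $D$ large,
$$\sigma(N_{j+1})\le Cq\,u^{d+1}\alpha(q)\le q\,u^{d+2}.$$
A relation on $s\le q$ elements has $2^s\binom qs$ possible sequences of nonzero coefficients, which makes at most $3^q$ sequences in all. For each sequence, the $s-1$ smaller elements determine the largest one. That element is selected with probability at most $Ce^{-\gamma uq}$. Summing the selection probabilities over the smaller elements gives at most
$$\frac{\sigma(N_{j+1})^{s-1}}{(s-1)!}\le(eu^{d+2})^q.$$
If $D$ is large enough, the probability of such a relation is therefore at most
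$$C(3eu^{d+2})^qe^{-\gamma uq}\le e^{-\gamma2^j/2}.$$
This is summable over all pairs $(q,j)$ with $q\le2^j$.

So, almost surely, for large $q$ the high range contains no such relation. Sums of $q/2$ of its elements then determine their summands up to order. Expanding $f^{q/2}$ gives $\|f\|_q^q\le(q/2)!\,\|f\|_2^q$. Hence $\|f\|_q\le\sqrt q\,\|f\|_2$ in this range.

*Middle range: $1\le u<D\alpha(q)$.* Let $f\in\mathcal P_{\Lambda\cap I_j}$ with $\|f\|_2=1$. For $1\le r\le\rho_j$, the set $\{|f|>40\sqrt r\}$ has measure at most $e^{-r}$. Otherwise its normalized indicator would contradict Lemma 3.

Integrating this tail bound shows that $\min(|f|,40\sqrt{\rho_j})$ has $L^q$ norm at most $C\sqrt q$. Since $\|f\|_\infty^2\le|\Lambda\cap I_j|$, we obtain
$$\|f\|_q^2\le Cq+2|\Lambda\cap I_j|e^{-2\rho_j/q}\le Cq+Cq\alpha(q)\,u^{d+1}e^{-2\kappa u}.$$
There are at most $1+\log_2(D\alpha(q))$ blocks in this range, and $u$ doubles from each block to the next. The right sides therefore sum to at most $Cq\alpha(q)$. By the triangle and Cauchy–Schwarz inequalities, $\|f\|_q\le C\sqrt{q\alpha(q)}\,\|f\|_2$ on the whole middle range.

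Adding the three ranges proves part (4).

**Part (5).** Suppose that $\alpha(x)=O(x)$. The variable $Y_n=|\Lambda\cap[2^n,2^{n+1})|$ has mean $O(n)$, and $\mathbb E2^{Y_n}\le e^{\mathbb EY_n}$. Markov's inequality and the Borel–Cantelli lemma give $Y_n=O(n)$ almost surely. Hence (15) applies to $E=\Lambda\cap(N,2N]$ with $D$ independent of $N$:
$$\sum_{N<k\le2N}|\hat f(k)|\le C\|f\|_\infty.$$
Comparison with the de la Vallée Poussin means gives, for the $N$-th Fourier partial sum,
$$\|S_Nf\|_\infty\le3\|f\|_\infty+\sum_{N<k\le2N}|\hat f(k)|\le C\|f\|_\infty.$$
Since $\mathcal P_\Lambda$ is dense in $C_\Lambda$, the set $\Lambda$ is CUC.

For the converse we argue as in [LQR2]. If $\alpha(x)/x$ is unbounded, then $\alpha(\log N)/\log N\to\infty$ along some sequence of integers $N$. For these $N$, thin $\Lambda\cap(N,2N]$ independently to a random set with constant mean $\alpha(\log N)/(2N)$. The constant $U$ is monotone under inclusion and invariant under translations within $\mathbb N$. By (KT) and the Borel–Cantelli lemma, $U(\Lambda)=\infty$ almost surely. By the uniform boundedness principle, $\Lambda$ is not CUC. $\square$

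## 6. Proof of Theorem A

Replace $\omega(x)$ by $\min(\inf_{y\ge x}\omega(y),\,1+\log x)$. We may then assume that $\omega$ is nondecreasing and at most $1+\log x$. Define
$$\alpha(x)=\inf_{y\ge1}\ \omega(y)^2\max(1,x/y).$$
Then $\alpha$ is nondecreasing, $\alpha(x)/x$ is nonincreasing, and
$$\min\big(\sqrt x,\ \omega(\sqrt x)^2\big)\le\alpha(x)\le\omega(x)^2.$$
So Theorem B applies. Since $\alpha(x)=O(x^\epsilon)$ for every $\epsilon>0$, the random set is almost surely uniformly distributed, stationary, CUC and $p$-Sidon for all $p>1$. Finally,
$$\Sigma_\Lambda(n)\le\Sigma_\Lambda(n\alpha(n))\le C\sqrt{\alpha(n)}\le C\omega(n),$$
$$\lambda_\Lambda(q)\le C\sqrt{q\alpha(q)}\le C\omega(q)\sqrt q.\qquad\square$$
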